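\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}{\medbreak\noindent{\it Proof.}\rm}{\hfill$\square$\rm\medbreak}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Cn}{{\mathbb C}^n}
\newcommand{\Rnp}{{\mathbb R}_+^n}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}{\Large\bf Interpolating sets and the sharp Brunn-Minkowski\\[2pt] inequality for Monge-Amp\`ere capacities}
\end{center}
\begin{center}
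Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Let $K_t$ be the sets that interpolate, by means of plurisubharmonic geodesics, two arbitrary non-pluripolar compact subsets of a bounded hyperconvex domain $\Omega\subset\Cn$. We prove that $\Capa(K_t,\Omega)^{-1/n}$ is concave in $t$. The exponent is optimal, and the result answers a question of Cordero-Erausquin and Rashkovskii on logarithmic convexity of the capacities in the non-toric case. We find all cases of equality in the resulting Brunn-Minkowski inequality and obtain a quadratic stability estimate with the best constant. The concavity is extended to superharmonicity for sections of any holomorphic hull in a pseudoconvex domain of $\C^{n+1}$.
\end{abstract}

\section{Introduction}

Calder\'on's complex method \cite{Ca} joins any two norms on $\Cn$ by a curve of norms, along which the volume of the unit ball is logarithmically concave \cite{CE}. Cordero-Erausquin and Rashkovskii \cite{CER} studied a pluripotential counterpart of this construction, with compact sets in place of the balls and a capacity in place of the volume. Our aim is to find the sharp form of the Brunn-Minkowski inequality for their interpolation.

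Let $\Omega\subset\Cn$ be a bounded hyperconvex domain. The relative extremal function $\omega_K=\omega_{K,\Omega}$ of a compact set $K\subset\Omega$ is the regularized upper envelope of the nonpositive plurisubharmonic (psh) functions in $\Omega$ that do not exceed $-1$ on $K$. The Monge-Amp\`ere capacity \cite{BT} is
\begin{equation}\label{cap}
\Capa(K)=\Capa(K,\Omega)=\sup\Big\{\int_K(dd^cu)^n:\ u\in\PSH(\Omega),\ -1\le u\le 0\Big\},
\end{equation}
where $d^c$ is normalized by $(dd^c\log|z|)^n=\delta_0$. We will work with the {\it modulus}
$$\rho(K)=\rho(K,\Omega)=\Capa(K,\Omega)^{-1/n}\in(0,+\infty],$$
which for two concentric balls is the logarithm of the ratio of their radii.

Fix non-pluripolar compact sets $K_0,K_1\subset\Omega$ and write $\omega_j=\omega_{K_j}$, $\rho_j=\rho(K_j)$. Let $A=\{0<\log|\zeta|<1\}$ and $A_j=\{\log|\zeta|=j\}$. The {\it geodesic} $u_t$ between bounded psh functions $u_0,u_1$ is defined by requiring $u_{\log|\zeta|}(z)$ to be the largest psh function in $\Omega\times A$ whose upper limits as $\zeta\to A_j$ do not exceed $u_j$; it tends to $u_j$ uniformly as $t\to j$ \cite{BB}, \cite{R17a}. For $u_j=\omega_j$, the interpolating sets of \cite{CER} are $L_t=\{u_t=-1\}$. They were described there as sections of a hull of
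$$K^A=(K_0\times A_0)\cup(K_1\times A_1),$$
namely, as
\begin{equation}\label{Kt}
K_t=\{z\in\Omega:\ |f(z,e^t)|\le\|f\|_{K^A}\ \ \forall f\in\cO(\Omega\times\C_*)\},\quad 0<t<1,
\end{equation}
where $\C_*=\C\setminus\{0\}$. Since we assume neither regularity nor polynomial convexity of $K_0$ and $K_1$, we take (\ref{Kt}) as the definition. The sets $K_t$ and $L_t$ differ at most by a pluripolar set (Proposition~\ref{weights}), so their capacities are the same.

Rashkovskii \cite{R17a} proved that $\Capa(K_t)\le(1-t)\Capa(K_0)+t\Capa(K_1)$. The main theorem of \cite{CER} improves this to
\begin{equation}\label{logBM}
\Capa(K_t)\le\Capa(K_0)^{1-t}\Capa(K_1)^t
\end{equation}
for Reinhardt sets in the unit polydisk, and the general case was posed there as an open question. Later, Rashkovskii \cite{R21} (see also the survey \cite{R23}) considered geodesics between the weighted functions $c_j\omega_j$ and the sets $K_t^c$ where these geodesics attain their minima. For $K_0\cap K_1\ne\emptyset$ and $c_t=(1-t)c_0+tc_1$, he obtained
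\begin{equation}\label{weighted}
c_t^{n+1}\Capa(K_t^c)\le(1-t)\,c_0^{n+1}\Capa(K_0)+t\,c_1^{n+1}\Capa(K_1)
\end{equation}
and deduced a concavity inequality for $\Capa(K_t^c)^{-1/(n+1)}$ with special weights. He also showed that $K_t^c=K_t$ in the toric case, and left open whether this is so in general.

We prove that, for all $\Omega$, $K_0$ and $K_1$,
\begin{equation}\label{BM}
\Capa(K_t)^{-1/n}\ge(1-t)\Capa(K_0)^{-1/n}+t\Capa(K_1)^{-1/n}.
\end{equation}
This implies (\ref{logBM}), and $1/n$ cannot be replaced by a larger number. Equality holds precisely when the two sets are {\it concentric}, by which we mean that, after relabeling them if necessary,
\begin{equation}\label{conc}
\omega_0=\max\{\kappa\,\omega_1,-1\}\quad\mbox{for some }\kappa\ge1.
\end{equation}
Thus one of the sets is essentially a sublevel set of the extremal function of the other. The example $\kappa=2$, and the toric case of equality in (\ref{weighted}), can be found in \cite{R21}.

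Our main result, Theorem~\ref{main}, is a quantitative form of these assertions. Let $P(u,v)$ be the {\it rooftop envelope}, that is, the largest psh minorant of $\min\{u,v\}$. Each function $\rho_j\omega_j$ has unit Monge-Amp\`ere mass, and we define the {\it asymmetry} of the pair by
\begin{equation}\label{alpha}
\alpha=\Big(\int_\Omega\big(dd^cP(\rho_0\omega_0,\rho_1\omega_1)\big)^n\Big)^{1/n}-1\ge 0.
\end{equation}
For sets of equal capacity this reads $(1+\alpha)^n=\Capa(K_0\cup K_1)/\Capa(K_0)$. With
\begin{equation}\label{rt}
r_t=(1-t)\rho_0+t\rho_1,\qquad \lambda=t\rho_1/r_t,
\end{equation}
we show that
\begin{equation}\label{stab}
\Capa(K_t)\le r_t^{-n}\,\big(1-2n(n+1)\,\lambda(1-\lambda)\,\alpha^2\big),
\end{equation}
and that the constant $2n(n+1)$ is best possible for every $\Omega$ and every $t$. This may be compared with the quadratic stability of the classical Brunn-Minkowski inequality for convex bodies \cite{FMP}.

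Section~2 characterizes $K_t$ by a three circles property. As a consequence, the weighted interpolation does not depend on the weights. For intersecting sets, this and (\ref{weighted}) with $c_j=\rho_j$ already lead to (\ref{BM}). The equality cases and (\ref{stab}) need a different argument. In Section~3 we bound $\Capa(K_t)$ by an integral of masses of rooftop envelopes, the bound being an identity in the toric case, and in Section~4 we deduce the main theorem.

In Section~5 we give up the rotational symmetry in $\zeta$ and let the ambient domain vary as well. If $\widehat Y$ is the holomorphic hull of a compact subset $Y$ of a pseudoconvex domain $X\subset\Cn\times\C$, then the modulus $\rho(\widehat Y_\zeta,X_\zeta)$ of the sections is superharmonic in $\zeta$ off the projection of $Y$ (Theorem~\ref{super}). In particular, $\rho(K_t)$ is concave on the whole interval. For planar condensers with one plate undergoing a holomorphic motion, superharmonicity is a result of Pouliasis \cite{Po}.

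\section{Interpolating sets and a three circles property}

We use freely the following facts from \cite{BT}, \cite{Kl}. The function $\omega_K$ equals $-1$ on $K$ outside a pluripolar set, and it majorizes every nonpositive psh function that is at most $-1$ on $K$ outside a pluripolar set. The measure $(dd^c\omega_K)^n$ is carried by $K\cap\{\omega_K=-1\}$ and has mass $\Capa(K)$. Recall also that, in a pseudoconvex domain, the holomorphic hull of a compact set is compact and coincides with its psh hull \cite[Thm.~4.3.4]{Ho}.

Choose a nonpositive psh function $\eta\not\equiv-\infty$ in $\Omega$ such that $\Sigma=\{\eta=-\infty\}$ contains both sets $K_j\cap\{\omega_j>-1\}$. If $K_0$ and $K_1$ are regular, i.e., these two sets are empty, we take $\eta=0$ and $\Sigma=\emptyset$.

\begin{proposition}\label{three}
A point $z\in\Omega$ belongs to $K_t$ if and only if
\begin{equation}\label{3c}
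\phi(z)\le(1-t)\max_{K_0}\phi+t\max_{K_1}\phi\quad\forall\phi\in\PSH(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi\not\equiv-\infty$ and $m_j=\max_{K_j}\phi$. The function $\phi(z)-m_0-(m_1-m_0)\log|\zeta|$ is psh in $\Omega\times\C_*$ and nonpositive on $K^A$, hence on its hull. This gives (\ref{3c}) on $K_t$.

Conversely, let $z$ satisfy (\ref{3c}). Given $f\in\cO(\Omega\times\C_*)$, put $V_s=\max_{|\zeta|=e^s}|f(\cdot,\zeta)|$. Let $\tau$ be the slope of a supporting line of the convex function $s\mapsto V_s(z)$ at $s=t$. By Kiselman's minimum principle \cite{Ki},
$$\phi=\inf_{0<s<1}\,[V_s-\tau(s-t)]$$
is psh in $\Omega$, and we have
\begin{equation}\label{kis}
\phi(z)=V_t(z),\qquad \phi\le V_0+t\tau,\qquad\phi\le V_1-(1-t)\tau.
\end{equation}
Now (\ref{3c}) yields $|f(z,e^t)|\le V_t(z)\le\|f\|_{K^A}$.
\end{proof}

Applying (\ref{3c}) to $\phi+\eps\eta$ and letting $\eps\to0$, we get
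\begin{equation}\label{3cq}
\phi\le(1-t)\sup_{K_0\setminus\Sigma}\phi+t\sup_{K_1\setminus\Sigma}\phi\quad\mbox{on }K_t\setminus\Sigma.
\end{equation}

It suffices to test (\ref{3c}) on bounded functions. Indeed, on any given compact set, $\max\{\phi,-R\}$ agrees with a bounded psh function in $\Omega$, obtained by gluing it to $B\varrho+B'$ for a negative continuous psh exhaustion $\varrho$ and suitable constants $B,B'$. The same reduction shows that
\begin{equation}\label{one}
\phi\le\max_{K_j}\phi\quad\mbox{on }\{\omega_j=-1\}\qquad\forall\phi\in\PSH(\Omega),
\end{equation}
because $\eps(\phi-\max_{K_j}\phi)-1\le\omega_j$ for bounded $\phi$ and small $\eps>0$.

\begin{proposition}\label{weights}
Let $c_0,c_1>0$, $c_t=(1-t)c_0+tc_1$, and let $u_t^c$ be the geodesic between $c_0\omega_0$ and $c_1\omega_1$. Then $u_t^c\ge-c_t$ and
$$K_t\setminus\Sigma\subset\{u_t^c=-c_t\}\subset K_t.$$
\end{proposition}

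\begin{proof}
Let $\phi$ be a bounded psh function and $m_j=\max_{K_j}\phi$. For small $\eps>0$ we have $\eps(\phi-m_j)-c_j\le c_j\omega_j$, so the definition of the geodesic gives
$$\eps\,[\phi-(1-t)m_0-tm_1]-c_t\le u_t^c.$$
This proves the lower bound (take $\phi=0$) and the second inclusion. For $z\in K_t\setminus\Sigma$, construct $\phi$ as in (\ref{kis}), this time from $V_s=u_s^c$. Then (\ref{3cq}) shows that $u_t^c(z)\le-c_t$.
\end{proof}

In particular, $\Capa(L_t)=\Capa(K_t)$. For regular $K_0,K_1$ we get $L_t=K_t$, and also $K_t^c=K_t$ for all weights whenever $K_t\neq\emptyset$, for instance when $K_0\cap K_1\ne\emptyset$.

\section{Capacities and rooftop envelopes}

Let $\E_0$ be Cegrell's cone of bounded psh functions in $\Omega$ with zero boundary values and finite total Monge-Amp\`ere mass. For $u\in\E_0$, denote
$$M(u)=\int_\Omega(dd^cu)^n,\qquad E(u)=\int_\Omega(-u)(dd^cu)^n,$$
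so that $M(\omega_K)=E(\omega_K)=\Capa(K)$. We need four known properties; for the first three, see \cite{Ce98}, \cite{Ce04}, \cite{R17a}.

\begin{enumerate}
\item[(a)] If $u\in\E_0$, $v$ is psh and $u\le v\le0$, then $v\in\E_0$, $M(v)\le M(u)$ and $E(v)\le E(u)$. The last inequality is strict unless $u=v$.
\item[(b)] $M(u+v)^{1/n}\le M(u)^{1/n}+M(v)^{1/n}$ for $u,v\in\E_0$. This follows from Cegrell's inequality $\int dd^cv_1\wedge\ldots\wedge dd^cv_n\le\prod M(v_i)^{1/n}$.
\item[(c)] For $u,v\in\E_0$,
\begin{equation}\label{cocycle}
E(u)-E(v)=\sum_{k=0}^n\int_\Omega(v-u)(dd^cu)^k\wedge(dd^cv)^{n-k}.
\end{equation}
By integration by parts, the terms are nondecreasing in $k$, whence
\begin{equation}\label{tangent}
\int_\Omega(v-u)(dd^cv)^n\le\frac{E(u)-E(v)}{n+1}\le\int_\Omega(v-u)(dd^cu)^n.
\end{equation}
\item[(d)] For $u,v\in\E_0$, the function $P=P(u,v)\ge u+v$ belongs to $\E_0$ and
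$$(dd^cP)^n\le{\bf 1}_{\{P=u\}}(dd^cu)^n+{\bf 1}_{\{P=v\}}(dd^cv)^n.$$
This goes back to Darvas \cite{Da}; for hyperconvex domains, see \cite[Section~2]{ACLR}.
\end{enumerate}

The next lemma is a local version of an inequality of Darvas, Di~Nezza and Lu \cite{DDL}, and we adapt their argument.

\begin{lemma}\label{diamond}
If $u,v\in\E_0$, then $E(\max\{u,v\})+E(P(u,v))\le E(u)+E(v)$.
\end{lemma}

\begin{proof}
Put $w=\max\{u,v\}$, $w_s=(1-s)w+su$ and $P_s=P(w_s,v)$ for $0\le s\le1$. Then $P_0=v$, $P_1=P(u,v)$, and $\min\{w_s,v\}=v-s(w-u)$.

Let $0\le s'<s\le1$. By (d), the measure $(dd^cP_s)^n$ is carried by the set where $P_s=v-s(w-u)$, and there $P_{s'}-P_s\le(s-s')(w-u)$. On $\{w>u\}$ we have $P_s\le w_s<v$, so $(dd^cP_s)^n\le(dd^cw_s)^n$ on that set. Therefore, by (\ref{tangent}),
$$E(P_s)-E(P_{s'})\le(n+1)(s-s')\int_\Omega(w-u)(dd^cw_s)^n=(s-s')\frac{d}{ds}E(w_s).$$
The function $E(w_s)$ is a polynomial in $s$. Summing over finer and finer partitions of $[0,1]$, we obtain $E(P_1)-E(v)\le E(u)-E(w)$.
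\end{proof}

For $a,b\ge0$, set
$$P_{a,b}=P(a\omega_0,b\omega_1),\qquad N(a,b)=M(P_{a,b}),\qquad F(a,b)=E(P_{a,b}).$$
The functions $N$ and $F$ are nondecreasing in each variable and homogeneous of degrees $n$ and $n+1$, respectively. Since $P_{a+a',b+b'}\ge P_{a,b}+P_{a',b'}$, properties (a) and (b) show that $N^{1/n}$ is subadditive. Hence it is convex and Lipschitz on the closed quadrant. The function $F$ is continuous as well, by (\ref{tangent}) and the bound $|P_{a,b}-P_{a',b'}|\le|a-a'|+|b-b'|$.

We measure the overlap of the two sets by the functions
\begin{eqnarray*}
J(a,b)&=&a^n\Capa(K_0)+b^n\Capa(K_1)-N(a,b),\\
I(a,b)&=&a^{n+1}\Capa(K_0)+b^{n+1}\Capa(K_1)-F(a,b),
\end{eqnarray*}
which vanish on the coordinate axes. Fix $t\in(0,1)$ and parametrize the segment $\{a,b\ge0:\ (1-t)a+tb=1\}$ by
$$\gamma(s)=\Big(\frac{1-s}{1-t},\,\frac st\Big),\quad 0\le s\le1.$$

\begin{lemma}\label{IJ}
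We have $\displaystyle (n+2)\int_0^1I(\gamma(s))\,ds\le(n+1)\int_0^1J(\gamma(s))\,ds$.
\end{lemma}

\begin{proof}
By (d), the measure $(dd^cP_{a,b})^n$ is carried by
$$\{\omega_0=-1,\ P_{a,b}=-a\}\cup\{\omega_1=-1,\ P_{a,b}=-b\}.$$
On this set, $P_{a+r,b+r}\le P_{a,b}-r$ for $r>0$. So (\ref{tangent}) gives
$$F(a+r,b+r)-F(a,b)\ge(n+1)\,r\,N(a,b).$$
Adding up these inequalities along a diagonal segment that starts on an axis, and refining the partition, we get
\begin{equation}\label{diag}
I(a,b)\le(n+1)\int_0^{\min\{a,b\}}J(a-r,b-r)\,dr.
\end{equation}
The triangle $\Delta=\{a,b\ge0:\ (1-t)a+tb\le1\}$ has the two parametrizations $(s,r)\mapsto\gamma(s)-(r,r)$ and $(s,r)\mapsto r\gamma(s)$, with Jacobians $1/(t(1-t))$ and $r/(t(1-t))$. By (\ref{diag}) and the homogeneity of $J$,
$$\int_0^1I(\gamma(s))\,ds\le(n+1)\,t(1-t)\int_\Delta J\,da\,db=\frac{n+1}{n+2}\int_0^1J(\gamma(s))\,ds,$$
as claimed.
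\end{proof}

The following estimate is the main step of the paper.

\begin{proposition}\label{key}
For any non-pluripolar compact sets $K_0,K_1\subset\Omega$ and $0<t<1$,
\begin{equation}\label{master}
\Capa(K_t)\le(n+1)\int_0^1J\Big(\frac{1-s}{1-t},\,\frac st\Big)\,ds.
\end{equation}
\end{proposition}

\begin{proof}
For integers $i,j\ge0$, let $p_{i,j}$, $F_{i,j}$ and $I_{i,j}$ stand for $P_{a,b}$, $F(a,b)$ and $I(a,b)$ with $a=i/(1-t)$ and $b=j/t$. By (\ref{3cq}), $p_{i,j}\le-(i+j)$ on $K_t\setminus\Sigma$, so $p_{i,j}\le(i+j)\,\omega_{K_t}$. Fix $m\ge1$ and put
$$q_k=\max_{0\le i\le k}p_{i,m-i},\quad 0\le k\le m.$$
Then $q_m\le m\,\omega_{K_t}$, and hence $m^{n+1}\Capa(K_t)\le E(q_m)$.

For $k<m$ we have $q_k\le\frac{m-k}{t}\,\omega_1$ and $p_{k+1,m-k-1}\le\frac{k+1}{1-t}\,\omega_0$, which implies
$$P(q_k,p_{k+1,m-k-1})\le p_{k+1,m-k}.$$
By Lemma~\ref{diamond} and (a),
$$E(q_{k+1})\le E(q_k)+F_{k+1,m-k-1}-F_{k+1,m-k}.$$
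Summation over $k$ gives
$$m^{n+1}\Capa(K_t)\le\sum_{i=0}^mF_{i,m-i}-\sum_{i=1}^mF_{i,m+1-i}.$$
Substitute here $F_{i,j}=F_{i,0}+F_{0,j}-I_{i,j}$. The terms $F_{i,0}$ and $F_{0,j}$ cancel. As $I$ vanishes on the axes, what remains is
$$m^{n+1}\Capa(K_t)\le S_{m+1}-S_m,\qquad S_m:=\sum_{i+j=m}I_{i,j}.$$
Since $S_1=0$ and $I$ is homogeneous, for any $l\ge2$ we get
$$\Capa(K_t)\sum_{m=1}^{l-1}m^{n+1}\le S_l=l^{n+1}\sum_{j=0}^lI(\gamma(j/l)).$$
Dividing by $l^{n+2}$ and letting $l\to\infty$, we find $\Capa(K_t)\le(n+2)\int_0^1I(\gamma(s))\,ds$. It remains to apply Lemma~\ref{IJ}.
\end{proof}

We will combine (\ref{master}) with the elementary identity
\begin{equation}\label{tent}
(n+1)\int_0^1\min\Big\{\frac{1-s}{p},\frac sq\Big\}^n ds=(p+q)^{-n},\quad p,q>0.
\end{equation}

{\it Remark.} For complete logarithmically convex Reinhardt sets in $\D^n$, (\ref{master}) is an equality. Let $h_j\le0$ be the support functions, on $\Rnp$, of the logarithmic images of $K_j$. In logarithmic coordinates, $\omega_j$ has Legendre transform $\max\{1+h_j,0\}$ \cite{R17b}, so that of $P_{a,b}$ is $\max\{a+h_0,b+h_1,0\}$. The mass $N(a,b)$ is $n!$ times the volume of the set where the latter is positive. Thus $J(a,b)=n!\Vol\{|h_0|<a,\ |h_1|<b\}$. In polar coordinates, (\ref{tent}) turns the right-hand side of (\ref{master}) into $n!\Vol\{(1-t)|h_0|+t|h_1|<1\}$, which is $\Capa(K_t)$ by \cite[Section~3]{CER}.

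\section{The Brunn-Minkowski inequality and its stability}

We keep the notation (\ref{alpha}) and (\ref{rt}), so that $(1+\alpha)^n=N(\rho_0,\rho_1)$. We first treat the pairs that will turn out to be extremal.

\begin{proposition}\label{rigid}
{\rm (i)} If $\alpha=0$, then $K_0$ and $K_1$ are concentric.

{\rm (ii)} If $K_0$ and $K_1$ are concentric, then $\Capa(K_t)\ge r_t^{-n}$ for all $t\in(0,1)$.
\end{proposition}

\begin{proof}
(i) Let $v=P(\rho_0\omega_0,\rho_1\omega_1)$ and $v_j=\max\{v,-\rho_j\}$. Then $v\le v_j\le\rho_j\omega_j$ and $M(v)=1$, so
$$E(v_j)\le\rho_jM(v_j)\le\rho_j=E(\rho_j\omega_j).$$
The strict monotonicity in (a) forces $v_j=\rho_j\omega_j$ for $j=0,1$. If, say, $\rho_0\le\rho_1$, this gives $\rho_0\omega_0=\max\{\rho_1\omega_1,-\rho_0\}$, which is (\ref{conc}).

(ii) Assume (\ref{conc}). The functions $\omega_0$ and $\kappa\omega_1$ agree near $\partial\Omega$, so they have the same mass and $\kappa=\rho_1/\rho_0$. Put $g=\rho_1\omega_1$. We claim that
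\begin{equation}\label{level}
\{g\le-r_t\}\subset K_t.
\end{equation}
Let $g(z)\le-r_t$, let $\phi\not\equiv-\infty$ be psh, and let $m_j=\max_{K_j}\phi$. By (\ref{one}), $\phi\le m_0$ on the set $\{g\le-\rho_0\}=\{\omega_0=-1\}$, which contains $z$. This proves (\ref{3c}) if $m_0\le m_1$. It also does so if $\kappa=1$, since then $\phi(z)\le m_1$ as well.

In the remaining case, replacing $\phi$ by $B\phi+B'$ with $B>0$, we may assume $m_j=-\rho_j$. We have $\phi\le-\rho_0$ in the open set $G=\{g<-\rho_0\}\Subset\Omega$, while $g\ge-\rho_0$ on $\partial G$. So the function equal to $\max\{\phi,g\}$ in $G$ and to $g$ elsewhere is psh. It is nonpositive, and at most $-\rho_1$ on $K_1\setminus\Sigma$; hence it does not exceed $g$. As $z\in G$, we get $\phi(z)\le g(z)\le-r_t$, which is (\ref{3c}). This proves (\ref{level}).

By (\ref{level}), $(dd^cg)^n$ is carried by the compact set $K_t$, and the function $\max\{g/r_t,-1\}$ coincides with $g/r_t$ outside $K_t$. Its Monge-Amp\`ere measure is therefore carried by $K_t$ and has mass $r_t^{-n}$. Now (ii) follows from (\ref{cap}).
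\end{proof}

\begin{theorem}\label{main}
Let $K_0,K_1$ be non-pluripolar compact subsets of a bounded hyperconvex domain $\Omega\subset\Cn$. Then
$$\Capa(K_t,\Omega)\le\frac{1-2n(n+1)\,\lambda(1-\lambda)\,\alpha^2}{\big((1-t)\rho_0+t\rho_1\big)^{n}},\quad 0<t<1,$$
with $\alpha$ and $\lambda$ given by (\ref{alpha}) and (\ref{rt}). In particular, the Brunn-Minkowski inequality (\ref{BM}) holds. Moreover, the following are equivalent: equality in (\ref{BM}) for some $t\in(0,1)$; equality for all $t$; $\alpha=0$; the sets $K_0$ and $K_1$ are concentric.
\end{theorem}

\begin{proof}
Put $x=(1-s)/(1-\lambda)$ and $y=s/\lambda$, so that $r_t\gamma(s)=(\rho_0x,\rho_1y)$. Consider the functions
$$f(s)=N(\rho_0x,\rho_1y)^{1/n},\qquad f_0(s)=\max\{x,y\},\qquad 0\le s\le1.$$
The function $f$ is convex, $f\ge f_0\ge1$, $f=f_0$ at both endpoints, and $f(\lambda)-f_0(\lambda)=\alpha$. Furthermore,
$$r_t^n\,J(\gamma(s))=x^n+y^n-f^n=\min\{x,y\}^n-(f^n-f_0^n)\le\min\{x,y\}^n-n(f-f_0).$$
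By Proposition~\ref{key} and (\ref{tent}),
\begin{equation}\label{deficit}
r_t^n\Capa(K_t)\le1-n(n+1)\int_0^1(f-f_0)\,ds.
\end{equation}
This is all we need if $\alpha=0$. Let $\alpha>0$, and let $\ell$ be a supporting affine function of $f$ at $\lambda$. The function $\ell-f_0$ equals $\alpha$ at $\lambda$ and is nonpositive at $0$ and $1$. It is affine on either side of $\lambda$, with slopes $p>0$ and $-q<0$, where
$$p+q=\frac1\lambda+\frac1{1-\lambda}=\frac1{\lambda(1-\lambda)}.$$
Consequently,
$$\int_0^1(f-f_0)\,ds\ge\int_0^1\max\{\ell-f_0,0\}\,ds=\frac{\alpha^2}2\Big(\frac1p+\frac1q\Big)\ge\frac{2\alpha^2}{p+q}=2\lambda(1-\lambda)\alpha^2,$$
and (\ref{deficit}) gives the inequality.

It follows that equality in (\ref{BM}) for one value of $t$ implies $\alpha=0$. By Proposition~\ref{rigid}, $\alpha=0$ implies that the sets are concentric, and this in turn implies equality for all $t$.
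\end{proof}

The next statement was known in the toric case \cite{CER}, \cite{R17b}.

\begin{corollary}
Inequality (\ref{logBM}) holds for all non-pluripolar compact sets $K_0,K_1\subset\Omega$. If $\omega_0\neq\omega_1$, then for every $t\in(0,1)$ it is strict, and the geodesic $u_t$ between $\omega_0$ and $\omega_1$ is not the relative extremal function of any compact set.
\end{corollary}

\begin{proof}
We have $\rho(K_t)\ge r_t\ge\rho_0^{1-t}\rho_1^t$. Equality throughout means that the sets are concentric and $\rho_0=\rho_1$, that is, $\omega_0=\omega_1$.

If $u_t=\omega_K$, then $K\setminus K_t$ is pluripolar by Proposition~\ref{weights}. The energy is affine along geodesics \cite{BB}, \cite{R17a}, so
$$\Capa(K_t)\ge\Capa(K)=E(u_t)=(1-t)\Capa(K_0)+t\Capa(K_1),$$
which forces equality in (\ref{logBM}).
\end{proof}

\begin{proposition}
For every $\Omega$ and every $t\in(0,1)$, neither the number $1/n$ in (\ref{BM}) nor the constant $2n(n+1)$ in (\ref{stab}) can be increased.
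\end{proposition}

\begin{proof}
Fix distinct points $z_1,z_2\in\Omega$. Given $x=(x_1,x_2)$ with $x_i>0$, let $g$ be Lelong's Green function with these poles and with weights $1/x_i$ \cite{Le}. It is continuous off the poles, tends to $0$ at $\partial\Omega$, and satisfies
$$g=x_i^{-1}\log|z-z_i|+O(1)\ \mbox{ near }z_i,\qquad(dd^cg)^n=x_1^{-n}\delta_{z_1}+x_2^{-n}\delta_{z_2}.$$
The set $\{g\le-R\}$ has extremal function $\max\{g/R,-1\}$ and capacity $R^{-n}(x_1^{-n}+x_2^{-n})$. Two such sets with different $R$ are concentric, and for them $\Capa(K_t)^{-p}=r_t^{np}$ is strictly convex if $p>1/n$. This proves the first assertion.

For large $R$, let $B_R(x)$ be the union of the closed balls with centers $z_i$ and radii $e^{-Rx_i}$. It lies between $\{g\le-R-C\}$ and $\{g\le-R+C\}$, with $C$ independent of $R$. Hence
\begin{equation}\label{balls}
R^n\Capa(B_R(x))\to x_1^{-n}+x_2^{-n},\quad R\to\infty.
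\end{equation}
Take $K_0=B_R(1+\eps,1-\eps)$ and $K_1=B_R(1-\eps,1+\eps)$, and denote
$$\sigma(\eps)=(1+\eps)^{-n}+(1-\eps)^{-n}=2+n(n+1)\eps^2+O(\eps^4).$$
By (\ref{balls}), $\rho_j/R\to\sigma(\eps)^{-1/n}$ and $\lambda\to t$ as $R\to\infty$. The maximum of a psh function over a ball is convex in the logarithm of the radius, so Proposition~\ref{three} gives $K_t\supset B_R(1+\eps',1-\eps')$ with $\eps'=(1-2t)\eps$. Thus
$$\limsup_{R\to\infty}\big(1-r_t^n\Capa(K_t)\big)\le1-\frac{\sigma(\eps')}{\sigma(\eps)}=2n(n+1)\,t(1-t)\,\eps^2+O(\eps^4).$$
On the other hand, $P_{1,1}$ is the extremal function of $K_0\cup K_1=B_R(1-\eps,1-\eps)$, and $1+\alpha\ge\min\{\rho_0,\rho_1\}\,N(1,1)^{1/n}$. Therefore
$$\liminf_{R\to\infty}\alpha\ge\frac{(2/\sigma(\eps))^{1/n}}{1-\eps}-1=\eps+O(\eps^2).$$
Letting $\eps\to0$ proves the second assertion.
\end{proof}

\section{Superharmonicity in pseudoconvex families}

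Let $X\subset\Cn\times\C$ be a pseudoconvex domain, $Y\subset X$ a compact set, and $\widehat Y$ its $\cO(X)$-hull. We write $\pi(z,\zeta)=\zeta$. A subscript $\zeta$ denotes the section of a set, or the restriction of a function, over $\zeta$. Formula (\ref{cap}) defines the capacity relative to any open set, and the empty set has modulus $+\infty$.

We need a form of Rossi's local maximum principle. The gluing argument is well known; cf.\ \cite{Ro}.

\begin{lemma}\label{rossi}
Let $Z\Subset X$ be an open set disjoint from $Y$, and let $\Phi\in C(\overline Z)$ be psh in $Z$. If $\Phi\le0$ on $\widehat Y\cap\partial Z$, then $\Phi\le0$ on $\widehat Y\cap Z$.
\end{lemma}

\begin{proof}
For $\eps>0$, the compact set $\partial Z\cap\{\Phi\ge\eps\}$ does not meet $\widehat Y$. So there are finitely many $f_i\in\cO(X)$ such that $v=\max_i\log^+|f_i|$ is positive on this set and vanishes on $Y$. For large $R$ we have $Rv\ge\Phi-\eps$ on $\partial Z$. The function equal to $\max\{\Phi-\eps,Rv\}$ in $Z$ and to $Rv$ elsewhere is then psh in $X$ and vanishes on $Y$. Hence it is nonpositive on $\widehat Y$.
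\end{proof}

The proof below develops the idea of weights from \cite{R21}, with a harmonic function playing the role of $c_t$. The computation of the Laplacian of the energy is modeled on \cite{BB}.

\begin{theorem}\label{super}
On each component of $\C\setminus\pi(Y)$, the function
$$\mu(\zeta)=\Capa(\widehat Y_\zeta,X_\zeta)^{-1/n}$$
is either superharmonic or identically $+\infty$.
\end{theorem}

\begin{proof}
{\it Step 1: semicontinuity.} Let $\Psi$ be a smooth psh exhaustion of $X$ and $W^c=\{\Psi<c\}$. The sections $W^c_\zeta$ are bounded hyperconvex open sets. They may be disconnected, but (a)--(c) remain valid, by summation over the components. For a compact set $K\subset X_\zeta$, the functions $\omega_{K,W^c_\zeta}$ decrease, as $c\to\infty$, to a psh function in $X_\zeta$ with values in $[-1,0]$. Their Monge-Amp\`ere measures are supported by $K$ and converge weakly to that of the limit. So $\Capa(K,W_\zeta^c)$ decreases to $\Capa(K,X_\zeta)$.

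Let $0<b<\mu(\xi)$. Take $c$ such that $\widehat Y\subset W^{c-1}$ and $\rho(\widehat Y_\xi,W_\xi^{c-1})>b$. The capacity is continuous along decreasing sequences of compact sets, so there is a finite union $L\subset W_\xi^{c-1}$ of closed balls, containing $\widehat Y_\xi$ in its interior, with $\rho(L,W_\xi^{c-1})>b$. (If $\widehat Y_\xi=\emptyset$, take $L=\emptyset$.) For $\zeta$ close to $\xi$ we have $W_\xi^{c-1}\subset W_\zeta^c$. Thus, for a small neighborhood $O$ of $\xi$,
\begin{equation}\label{nbhd}
L\times\overline O\subset W^c,\qquad\widehat Y_\zeta\subset L\ \mbox{ and }\ \rho(L,W_\zeta^c)>b\quad\forall\zeta\in O.
\end{equation}
These properties persist when $c$ is increased. They imply $\mu>b$ in $O$, so $\mu$ is lower semicontinuous.

It now suffices to prove the following. Let $D$ be a disk with $\overline D\cap\pi(Y)=\emptyset$, and let $h\in C(\overline D)$ be harmonic in $D$ and satisfy $0<h<\mu$ on $\partial D$. Then $h\le\mu$ in $D$. We may assume that $D$ is the unit disk.

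\smallskip
{\it Step 2: boundary data.} By compactness, there are finitely many triples $(O_i,L_i,b_i)$ satisfying (\ref{nbhd}) with a common $W=W^c\supset\widehat Y$, such that the sets $O_i$ cover $\partial D$ and $h<b_i$ on $O_i\cap\partial D$. Let $\psi$ be the continuous function equal to $\Psi-c$ in $W$ and to $0$ on the rest of $\C^{n+1}$; note that $\psi_\zeta\in\E_0(W_\zeta)$. Choose $B$ such that $B\psi\le-\max\{1,\max h\}$ on all the sets $L_i\times\overline{O_i}$.

For $\zeta\in O_i$, let $\omega^i_\zeta$ be the extremal function of $L_i$ in $W_\zeta$, extended by zero to $\Cn$. It is continuous, because $L_i$ is regular \cite[Section~4.5]{Kl}. If $\xi,\zeta\in O_i$ and $\delta=B\sup|\psi_\zeta-\psi_\xi|$, then $\max\{\omega^i_\xi-\delta,B\psi_\zeta\}$ equals $B\psi_\zeta$ outside $W_\xi$. So it is psh in $W_\zeta$, and it is at most $-1$ on $L_i$. Hence $\omega_\xi^i-\delta\le\omega^i_\zeta$, and by symmetry $|\omega^i_\xi-\omega^i_\zeta|\le\delta$.

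Take a partition of unity $\{\chi_i\}$ on $\partial D$ subordinate to $\{O_i\}$ and set
$$w(z,\zeta)=h(\zeta)\sum_i\chi_i(\zeta)\,\omega^i_\zeta(z).$$
This function is continuous on $\Cn\times\partial D$, satisfies $\max\{B\psi,-h\}\le w\le0$, and equals $-h$ on $\widehat Y\cap\pi^{-1}(\partial D)$. By (b), $M(w_\zeta)^{1/n}\le\sum_i\chi_i(\zeta)h(\zeta)/b_i\le1$. Consequently,
\begin{equation}\label{bdry}
E(w_\zeta)\le h(\zeta),\quad\zeta\in\partial D.
\end{equation}
Here and below, masses and energies are taken in $W_\zeta$.

\smallskip
{\it Step 3: the Dirichlet problem.} Let $Z=W\cap\pi^{-1}(D)$. Extended by zero on $\partial W$, the function $w$ is continuous on $\partial Z$. Let $U$ be its Perron-Bremermann envelope in $Z$; then $B\psi\le U\le0$. The barrier $\max\{\psi,|\zeta|^2-1\}$ shows that $Z$ is regular for the Laplacian, so $\limsup U\le w$ on $\partial Z$.

For the opposite bound over a point $\xi\in\partial D$, take $\eps>0$ and
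$$\beta(z,\zeta)=w(z,\xi)-\eps+R\,\Re(\bar\xi\zeta-1).$$
By uniform continuity, for large $R$ we have $\beta\le w$ on $\Cn\times\partial D$ and $\beta\le B\psi$ on $(\Cn\setminus W_\xi)\times\overline D$. So $\max\{\beta,B\psi\}$ is psh in $Z$ and does not exceed $U$. It follows that $U$ attains its boundary values everywhere on $\partial Z$. By Walsh's theorem \cite{Wa}, $U\in C(\overline Z)$, and by maximality $(dd^cU)^{n+1}=0$ in $Z$.

Lemma~\ref{rossi}, applied to $U+h$, gives $U_\zeta\le-h(\zeta)$ on $\widehat Y_\zeta$. Hence $U_\zeta\le h(\zeta)\,\omega_{\widehat Y_\zeta,W_\zeta}$ and, by (a),
\begin{equation}\label{inside}
h(\zeta)^{n+1}\Capa(\widehat Y_\zeta,W_\zeta)\le E(U_\zeta),\quad\zeta\in D.
\end{equation}

{\it Step 4: the energy.} Put $V=\max\{U,-\eps\}$ and $T=\sum_{k=0}^n(dd^cU)^k\wedge(dd^cV)^{n-k}$. The difference $V-U$ vanishes outside the compact subset $\{B\psi\le-\eps\}$ of $W$. By (\ref{cocycle}) and the continuity of Monge-Amp\`ere operators under uniform convergence, the function $H(\zeta)=E(U_\zeta)-E(V_\zeta)$ is continuous on $\overline D$. For any test function $\chi\ge0$ in $D$,
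$$\int_DH\,dd^c\chi=\int_Z(V-U)\,T\wedge dd^c\chi=\int_Z\chi\,dd^c(V-U)\wedge T=\int_Z\chi\,(dd^cV)^{n+1}\ge0.$$
The first equality is Fubini's theorem for smooth functions, and it extends to continuous psh functions by local regularization. The integration by parts is legitimate because the supports of $\chi\circ\pi$ and $V-U$ meet in a compact subset of $Z$.

Thus $H$ is subharmonic. By (\ref{bdry}), $H\le h$ on $\partial D$, and therefore in $D$. Since $E(V_\zeta)\le\eps M(B\psi_\zeta)$, letting $\eps\to0$ gives $E(U_\zeta)\le h(\zeta)$. Together with (\ref{inside}), this shows that $h(\zeta)\le\rho(\widehat Y_\zeta,W_\zeta)\le\mu(\zeta)$.
\end{proof}

Returning to the interpolation of two sets, we obtain

\begin{corollary}
Let $K_0,K_1$ be non-pluripolar compact subsets of a bounded hyperconvex domain $\Omega\subset\Cn$. Then either $\Capa(K_t,\Omega)=0$ for all $t\in(0,1)$, or $\Capa(K_t,\Omega)^{-1/n}$ is a finite concave function on $[0,1]$. In both cases, $\Capa(K_t,\Omega)$ is logarithmically convex.
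\end{corollary}

\begin{proof}
Apply Theorem~\ref{super} to $X=\Omega\times\C_*$ and $Y=K^A$. In the annulus $A$ we have $\mu(\zeta)=\rho(K_{\log|\zeta|})$, and a radial superharmonic function there is finite and concave in $\log|\zeta|$. By (\ref{BM}), $\liminf_{t\to j}\rho(K_t)\ge\rho_j$ for $j=0,1$, so the concavity extends to the closed interval. Finally, the logarithm of a positive concave function is concave.
\end{proof}

\end{document}
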